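\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remarkk}[theo]{Remark}
\newenvironment{rem}{\begin{remarkk}\rm}{\end{remarkk}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Abelian quotients of products of curves\\ with $p_g=q=0$: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The examples of Enriques, and later those of Campedelli and Godeaux, showed that a
complex projective surface with $p_g=q=0$ can be far from rational. One of the most
economical ways to obtain such surfaces of general type is due to Beauville
(\cite{Bea}): one divides a product of two curves, of genera $g_1,g_2\geq 2$, by a
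freely acting group of order $(g_1-1)(g_2-1)$. Beauville used the group
$(\ZZ/5\ZZ)^2$. Examples with group $(\ZZ/3\ZZ)^2$ are due to Dolgachev
(\cite{Dol}), and those with group $(\ZZ/2\ZZ)^3$ appear in Pardini's work on double
planes (\cite{Pa}).

Bauer and Catanese found all the abelian groups for which the construction works.
This note gives a short proof of their result, \cite[Theorem 1.1]{BC}. As in
\cite{BC}, the group is that of the minimal realization, so it acts faithfully on
each curve.

\begin{theo}[Bauer--Catanese]\label{main}
Let $S=(C_1\times C_2)/G$ be isogenous to a higher product, of unmixed type, with
$G$ abelian and $p_g(S)=q(S)=0$. Then $G$ is isomorphic to
$$(\ZZ/2\ZZ)^3,\quad (\ZZ/2\ZZ)^4,\quad (\ZZ/3\ZZ)^2\quad\mbox{or}\quad(\ZZ/5\ZZ)^2.$$
Conversely, such a surface exists for each of these four groups.
\end{theo}

We know of two earlier proofs, and both enumerate the branching indices of the
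coverings $C_i\to C_i/G$. In \cite{BC} an analysis of quadruples and triples of
indices gives $|G|\leq 16$, apart from seven exceptional data. Six of these are then
eliminated, and the groups of order at most $16$ are inspected. Bauer, Catanese and
Grunewald (\cite{BCG08}) treat arbitrary finite groups, by listing $38$ types of
branching and searching through groups with a computer.

The proof below uses no list of indices and no list of small groups. We divide both
curves by the $p$-torsion subgroup $H$ of $G$, where $p$ is a prime factor of $|G|$.
The group $G/H$ acts freely on the new product, and the quotient again has
$p_g=q=0$, so the relation $|G|=(g_1-1)(g_2-1)$ persists. However, its left side has
been divided by $|H|$, and, unless $H=G$, its right side by at least $|H|^2$. Hence
$G=(\ZZ/p\ZZ)^k$. The relation now reads $p^{k-2}t_1t_2=4$ with positive integers
$t_1,t_2$, and the four groups can be read off.

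Some of the ingredients have been used before. Passing to suitable multiples of the
generators is a standard device for deciding which groups admit free actions of this
kind, with no condition on $p_g$: see \cite[Theorem 3.4]{BCG05} and \cite{GP}. The
closest statement is G\"ul's \cite[Lemma 2.6]{Gul}, where freeness descends from a
$p$-group of exponent $p^e$ with good power structure to its quotient by the
$p^{e-1}$-torsion. Numerical equations for the groups $(\ZZ/m\ZZ)^k$, similar to
ours, are used in \cite{Cat17}. What we add is the comparison of the invariants
before and after the descent, which replaces the enumeration.

Section 2 recalls the standard facts that we need, section 3 determines the groups,
and section 4 verifies the known examples. The further results of \cite{BC}, on
moduli, homology and non abelian examples, are not discussed.

\section{Invariants of free quotients of a product}

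Curves are smooth, connected and projective over $\mathbb{C}$.

\begin{definition}
A surface is {\em isogenous to a higher product, of unmixed type,} if it has the form
$S=(C_1\times C_2)/G$, where the finite group $G$ acts on two curves $C_1,C_2$ of
genera $g_1,g_2\geq 2$, and the diagonal action on $C_1\times C_2$ is free. The
realization is {\em minimal} if $G$ acts faithfully on both curves.
\end{definition}

A normal subgroup acting trivially on one curve acts freely on the other and can be
divided out. Thus a minimal realization exists. It is unique (\cite{Cat00}), and it
is the one to which Theorem \ref{main} refers (cf.\ Remark \ref{faithful}).

\begin{rem}\label{invariants}
Let a finite group $G$ act diagonally and freely on a product of curves
$C_1\times C_2$ of {\em arbitrary} genera $g_1,g_2\geq0$, with quotient $S$. The
number $\chi(\OO)=1-q+p_g$ is multiplicative in unramified coverings, and the
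holomorphic $1$-forms on $S$ are the $G$-invariant elements of
$H^0(\Omega^1_{C_1})\oplus H^0(\Omega^1_{C_2})$. Therefore
$$|G|\,\chi(\OO_S)=(g_1-1)(g_2-1),\qquad q(S)=g(C_1/G)+g(C_2/G).$$
So $p_g(S)=q(S)=0$ holds if and only if $C_1/G\cong C_2/G\cong\PP^1$ and
\begin{equation}\label{order}
|G|=(g_1-1)(g_2-1).
\end{equation}
\end{rem}

From now on $G$ is abelian and is written additively.

\begin{definition}
A {\em spherical system of generators} of $G$ is a sequence $\A=(a_1,\dots,a_r)$ of
non zero elements which generate $G$ and have sum zero. We put
$\Sigma(\A)=\langle a_1\rangle\cup\dots\cup\langle a_r\rangle$. Two systems
$\A_1,\A_2$ are {\em disjoint} if $\Sigma(\A_1)\cap\Sigma(\A_2)=\{0\}$.
\end{definition}

We use the following classical facts, for $G\neq0$ (cf.\ \cite[Chapter III]{Mir}).

\begin{itemize}
\item If $G$ acts faithfully on a curve $C$ with $C/G\cong\PP^1$, the local
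monodromies at the branch points form a spherical system of generators $\A$. By
Riemann's existence theorem every spherical system arises in this way.

\item The elements having a fixed point on $C$ are exactly those of $\Sigma(\A)$.
Hence the diagonal action on a product of two such curves is free if and only if the
two systems are disjoint.

\item If $G=(\ZZ/p\ZZ)^k$ with $p$ prime, and $\A$ has length $r$, then all $r$
branching indices equal $p$. Hurwitz' formula $2g(C)-2=p^k(-2+r(1-1/p))$ becomes
\begin{equation}\label{hurwitz}
2(g(C)-1)=p^{k-1}t,\qquad\mbox{where }\ t=(p-1)(r-2)-2.
\end{equation}
\end{itemize}

\section{The possible abelian groups}

Let $S=(C_1\times C_2)/G$ satisfy the hypotheses of Theorem \ref{main}. Since
$g_i\geq2$ and $C_i/G\cong\PP^1$, the group $G$ is not trivial. Fix a prime $p$
dividing $|G|$. We first show that $G$ is elementary abelian.

\begin{prop}\label{elementary}
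We have $G\cong(\ZZ/p\ZZ)^k$ for some $k\geq1$.
\end{prop}

{\em Proof.} Let $H=\{a\in G\mid pa=0\}$, a non trivial subgroup. Put $D_i=C_i/H$,
and let $h_i$ be the genus of $D_i$.

The diagonal action of $G/H$ on $D_1\times D_2$ is free. Indeed, suppose that
$a\in G$ fixes the image of a point $(x_1,x_2)\in C_1\times C_2$. Then there are
$u_1,u_2\in H$ such that $a+u_i$ fixes $x_i$. The element
$$pa=p(a+u_1)=p(a+u_2)$$
fixes both $x_1$ and $x_2$. Hence $pa=0$, that is, $a\in H$.

The surface $S$ maps onto the smooth surface $T=(D_1\times D_2)/(G/H)$. Holomorphic
forms pull back injectively, so $p_g(T)=q(T)=0$, and Remark \ref{invariants} gives
$$(h_1-1)(h_2-1)=|G/H|.$$

Suppose that $H\neq G$. Then this product is at least $2$, and each factor is at
least $-1$, so both factors are positive. The map $C_i\to D_i$ has degree $|H|$, so
$g_i-1\geq|H|(h_i-1)$ by Hurwitz' formula. Therefore
$$|G|=(g_1-1)(g_2-1)\ \geq\ |H|^2\,|G/H|=|H|\,|G|\ >\ |G|,$$
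which is absurd. Thus $H=G$. \hfill Q.E.D.

\bigskip

It remains to solve equation (\ref{order}) for such a group.

\begin{theo}\label{groups}
The pair $(p,k)$ is $(2,3)$, $(2,4)$, $(3,2)$ or $(5,2)$.
\end{theo}

{\em Proof.} Let $\A_1,\A_2$ be the spherical systems of the two coverings, of
lengths $r_1,r_2$. Each contains a basis of the vector space $G$, and they are
disjoint, so $G$ has at least $2k$ one dimensional subspaces. As $\ZZ/p\ZZ$ has only
one and $(\ZZ/2\ZZ)^2$ only three, we get $k\geq2$, and $k\geq3$ if $p=2$.

By (\ref{hurwitz}) the integers $t_i=(p-1)(r_i-2)-2$ are positive, and
(\ref{order}) becomes
$$p^{k-2}\,t_1t_2=4 .$$
If $p=2$, this gives $k\leq4$. If $p$ is odd, it gives $k=2$; moreover $t_1$ and
$t_2$ are then even, so both equal $2$. This means that $(p-1)(r_i-2)=4$, whence
$p=3$ or $p=5$. \hfill Q.E.D.

\section{Existence of the surfaces}

By section 2 it suffices to give, for each group, two disjoint spherical systems for
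which the genera computed from (\ref{hurwitz}) are at least $2$ and satisfy
(\ref{order}). The systems below are not new: see \cite[section 4]{BC} and, for this
choice of coordinates when $p=2$, the proof of \cite[Theorem 2.3]{Gul}.

We write a vector as the string of its coordinates. Each sequence has sum zero, and
$\A_1$ always contains the standard basis. So we only have to check that $\A_2$
generates, that the systems are disjoint, and that (\ref{order}) holds.

\subsection{$G=(\ZZ/2\ZZ)^3$}
$$\A_1=(100,\,010,\,001,\,100,\,010,\,001),\qquad \A_2=(110,\,011,\,101,\,111,\,111).$$
The first two entries of $\A_2$ span the hyperplane of vectors with coordinate sum
zero, and the last entry lies outside it. The systems have no common entry, which for
$p=2$ means that they are disjoint. Here $(g_1-1)(g_2-1)=4\cdot2=|G|$.

\subsection{$G=(\ZZ/2\ZZ)^4$}
$$\A_1=(1000,\,0100,\,0010,\,0001,\,1111),$$
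$$\A_2=(1100,\,0110,\,0011,\,1110,\,0111).$$
The same argument applies, with the first three entries of $\A_2$ spanning the
hyperplane. Here $(g_1-1)(g_2-1)=4\cdot4=|G|$.

\subsection{$G=(\ZZ/3\ZZ)^2$}\label{three}
$$\A_1=(10,\,01,\,20,\,02),\qquad \A_2=(11,\,12,\,22,\,21).$$
The entries of $\A_1$ span the lines of slopes $0,\infty$, and those of $\A_2$ the
lines of slopes $1,2$. So $\A_2$ generates and is disjoint from $\A_1$. Here
$(g_1-1)(g_2-1)=3\cdot3=|G|$.

\subsection{$G=(\ZZ/5\ZZ)^2$}
$$\A_1=(10,\,01,\,44),\qquad \A_2=(12,\,34,\,14).$$
The slopes are $0,\infty,1$ for $\A_1$ and $2,3,4$ for $\A_2$, so again $\A_2$
generates and is disjoint from $\A_1$. Here $(g_1-1)(g_2-1)=5\cdot5=|G|$.

\bigskip

Together with Theorem \ref{groups}, these examples prove Theorem \ref{main}.

\hfill Q.E.D.

\begin{rem}\label{faithful}
The convention that the realization is minimal cannot be dropped from Theorem
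\ref{main}. Let $(\ZZ/3\ZZ)^3$ act on the curve of genus $10$ given by the system
$(100,\,010,\,201,\,022)$, and, through the first two coordinates, on the curve $C_2$
of genus $4$ in \ref{three}. The non trivial stabilizers on the first curve project
isomorphically onto the lines of slopes $0,\infty$, so the diagonal action is free.
Since $9\cdot3=27$, the quotient has $p_g=q=0$.
\end{rem}

\end{document}
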